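\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LLY}{\mathrm{LLY}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\Kmax}{\kappa_{\max}^{\LLY}}

\title[A short proof of the high-girth density formula]
{Extremal Lin--Lu--Yau Curvature: A Short Proof of the High-Girth
Density Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C12, 05C42, 05C63, 05C81}
\keywords{Lin--Lu--Yau curvature, edge weights, maximum average degree,
girth, infinite graph, monotone iteration}

\begin{document}

\begin{abstract}
Xia proved that a connected locally finite graph $G$ of girth at least
$6$ satisfies
\[
\sup_{w>0}\,\inf_{e\in E(G)}\kappa_{\LLY}^w(e)=\frac4{\mad(G)}-2,
\]
where $\kappa_{\LLY}^w$ is the Lin--Lu--Yau curvature of the edge weight
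$w$ and $\mad(G)$ is the maximum average degree. We give a short,
self-contained proof. Fix a target below the right-hand side, visit the
edges repeatedly, and raise the weight of any edge whose curvature falls
short until it meets the target. One explicit energy shows that the
weights stay bounded, so they converge to a weight that meets the target
everywhere. The argument is the same for finite and infinite graphs.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

The Ricci curvature of an edge depends only on a small neighborhood, yet
a lower bound valid on all edges restricts the graph as a whole. When
edge weights may be chosen freely, one can ask how large such a lower
bound can be made. For graphs without short cycles, the only obstruction
is the presence of dense finite subgraphs. The purpose of this note is
to prove this fact in an elementary way.

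The curvature in question goes back to Ollivier \cite{Ollivier}, who
defined it by optimal transport, and to Lin, Lu, and Yau \cite{LLY}, who
passed to the limit of very lazy walks. General weighted graphs were
treated by M\"unch and Wojciechowski \cite{MW}. In the model used here,
the weights govern the random walk, and transport is always measured in
the combinatorial distance.

Throughout, $G=(V,E)$ is a simple, connected, locally finite graph with
at least one edge. In particular, $E$ is finite or countably infinite.
A \emph{weight} is a function $w:E\to(0,\infty)$, and
$\kappa_{\LLY}^w(e)$ is the resulting curvature of the edge $e$, defined
in Section~\ref{sec:prelim}. Following Xia \cite{Xia}, set
\[
\Kmax(G):=\sup_{w>0}\,\inf_{e\in E}\kappa_{\LLY}^w(e),
\qquad
\mad(G):=\sup_H\frac{2|E(H)|}{|V(H)|},
\]
where $H$ runs over the nonempty finite subgraphs of $G$. Such a
subgraph has $c(H)$ components and cycle rank
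$\beta(H):=|E(H)|-|V(H)|+c(H)$. Trees are assigned infinite girth, and
$1/\infty$ is read as $0$. We reprove the main theorem of \cite{Xia},
which is Theorem~1.2 there.

\begin{theorem}[Xia's density formula]
\label{thm:main}
If $G$ has girth at least $6$, then
\begin{equation}
\label{eq:main}
\Kmax(G)
=\frac4{\mad(G)}-2
=\inf_{\substack{H\subseteq G\text{ finite}\\E(H)\ne\varnothing}}
\frac{2(c(H)-\beta(H))}{|E(H)|}.
\end{equation}
For finite $G$, some subgraph attains the infimum.
\end{theorem}

The upper bound on $\Kmax(G)$ is a double count, so the problem is to
construct nearly optimal weights. For finite graphs that are strictly
denser than all their proper subgraphs, Lin and Liu
\cite[Theorem~3.1]{LinLiu} obtained weights of constant curvature by
minimizing a convex function of vertex potentials. Xia's proof of the
general case also uses vertex potentials. It solves a finite
minimization problem, builds an exhaustion with controlled boundaries,
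extends the potential from each stage to the next, sums the resulting
errors, and converts the potential into edge weights
\cite[Lemmas~3.2--3.4 and Theorems~3.5--3.6]{Xia}.

We replace these five steps by a greedy procedure on the edge weights of
$G$ itself: whenever an edge has too little curvature, raise its weight
just enough. This may lower the curvature of adjacent edges, which must
then be raised in turn, and the only issue is whether the weights stay
bounded. They do because, for a small exponent $p>0$ and a suitable
constant $b$, the energy
\[
\sum_{x\in V}\Bigl(\sum_{e\ni x}w_e\Bigr)^{p}-b\sum_{e\in E}w_e^p
\]
never increases during the procedure, while the density bound makes it
at least $p\sum_e w_e^p$.

Several ingredients have precedents. The correction of a single edge is
a variant of the restoration map that Xia uses for finite trees
\cite{XiaCDN,XiaCDNP}. In \cite[Section~4]{XiaCDNP} that map is iterated
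downward from a weight already known, by \cite{LinLiu}, to meet the
target; here we iterate upward in order to prove that such a weight
exists. The prescribed-curvature flows of \cite{LinLiu,HLL} also raise
the weights of deficient edges. Making monotone local corrections while
visiting every site infinitely often is the classical sweeping method of
potential theory, used for instance for the divisible sandpile
\cite{LP}. Integration over level sets is standard for densest subgraphs
\cite{Charikar}, and is applied to vertex potentials in both
\cite{LinLiu} and \cite{Xia}. The role of the small exponent is
analogous to the approximation of the Cheeger constant by nonlinear
eigenvalues \cite{KF}. What this note adds is the energy above and the
observation that it controls the greedy procedure.

Section~\ref{sec:prelim} defines the curvature and derives its known
closed form in girth at least $6$. Section~\ref{sec:density} proves the
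upper bound, constructs the weights, and deduces
Theorem~\ref{thm:main}.

\section{Weighted Lin--Lu--Yau curvature and the edge formula}
\label{sec:prelim}

Write $N(x)$ for the neighborhood of a vertex $x$, and
$d_x^w:=\sum_{e\ni x}w_e$ for its weighted degree. Given
$\alpha\in[0,1)$, let $\mu_x^{\alpha,w}$ be the probability measure with
mass $\alpha$ at $x$ and mass $(1-\alpha)w_{xz}/d_x^w$ at each
$z\in N(x)$. The Wasserstein distance $W_1(\mu,\nu)$ is the minimum of
$\sum_{u,v}\pi(u,v)d(u,v)$ over all couplings $\pi$ of $\mu$ and $\nu$,
where $d$ is the combinatorial distance. For an edge $e=xy$, set
\[
\kappa_{\LLY}^w(e)
:=\lim_{\alpha\to1^-}
\frac{1-W_1(\mu_x^{\alpha,w},\mu_y^{\alpha,w})}{1-\alpha},
\qquad
q_e^w:=\frac{w_e}{d_x^w}+\frac{w_e}{d_y^w}.
\]

The next formula and the test function in its proof are known; see
\cite[Example~2.3]{MW} and \cite[Section~3]{LinLiu}. We verify it from
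the definition to keep the note self-contained.

\begin{lemma}[Edge formula]
\label{lem:edge}
If $G$ has girth at least $6$, then $\kappa_{\LLY}^w(e)=2q_e^w-2$ for
every weight $w$ and every edge $e$.
\end{lemma}

\begin{proof}
Let $e=xy$, fix $\alpha\in[1/2,1)$, and abbreviate the two measures to
$\mu_x$ and $\mu_y$. Let $f$ take the values $0,1,2,3$, respectively, on
the disjoint sets
\[
X:=N(x)\setminus\{y\},\qquad \{x\},\qquad \{y\},\qquad
Y:=N(y)\setminus\{x\}.
\]
If $f(v)-f(u)=k>0$, then $u$ and $v$ are joined by a path of length
$k\le3$, and a shorter path would yield a cycle of length at most $5$.
Thus $f(v)-f(u)\le d(u,v)$ wherever $f$ is defined, and so
$W_1(\mu_x,\mu_y)\ge\int f\,d\mu_y-\int f\,d\mu_x$.

Transport $\mu_x$ to $\mu_y$ in three stages. First move all the mass on
$X$ to $x$. Next move the amount $1-(1-\alpha)q_e^w\ge0$ from $x$ to
$y$; this leaves exactly $\mu_y(x)$ at $x$. Finally move $\mu_y(v)$ from
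$y$ to each $v\in Y$. Every move crosses one edge and raises $f$ by $1$,
so the total cost equals the lower bound just obtained. Adding the three
costs gives
\begin{align*}
W_1(\mu_x,\mu_y)
&=(1-\alpha)\Bigl(1-\frac{w_e}{d_x^w}\Bigr)
+1-(1-\alpha)q_e^w
+(1-\alpha)\Bigl(1-\frac{w_e}{d_y^w}\Bigr)\\
&=1-(1-\alpha)(2q_e^w-2).\qedhere
\end{align*}
\end{proof}

\section{Greedy reweighting and the density formula}
\label{sec:density}

Put
\begin{equation}
\label{eq:tau}
\tau:=\frac2{\mad(G)}
=\inf_{\substack{H\subseteq G\text{ finite}\\E(H)\ne\varnothing}}
\frac{|V(H)|}{|E(H)|}.
\end{equation}
Taking $H$ to be a single edge shows that $\tau\in[0,2]$. We shall prove
that $\sup_w\inf_e q_e^w=\tau$, with no assumption on the girth. The
easy half is the double count of \cite[Proposition~3.1]{Xia}.

\begin{proposition}[Upper bound]
\label{prop:upper}
Every weight $w$ satisfies $\inf_{e\in E}q_e^w\le\tau$.
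\end{proposition}

\begin{proof}
For each finite subgraph $H$ with at least one edge,
\[
|E(H)|\inf_{e\in E}q_e^w
\le\sum_{e\in E(H)}q_e^w
\le\sum_{x\in V(H)}\sum_{e\ni x}\frac{w_e}{d_x^w}
=|V(H)|.\qedhere
\]
\end{proof}

For the other half, the density enters through one inequality.

\begin{lemma}[Level-set inequality]
\label{lem:level}
If $0<p<1$ and $w$ is a weight with $\sum_e w_e^p<\infty$, then
\[
\tau\sum_{e\in E}w_e^p
\le\sum_{x\in V}(d_x^w)^p
\le2\sum_{e\in E}w_e^p.
\]
\end{lemma}

\begin{proof}
For $t>0$, the edges with $w_e^p>t$ and their endpoints form a finite
subgraph, and each of its vertices satisfies $(d_x^w)^p>t$. By
\eqref{eq:tau},
\[
\tau\,\bigl|\{e:w_e^p>t\}\bigr|
\le\bigl|\{x:(d_x^w)^p>t\}\bigr|.
\]
Integrating over $t>0$ gives the first inequality. The second follows
by summing $(d_x^w)^p\le\sum_{e\ni x}w_e^p$ over $x$.
\end{proof}

\begin{theorem}[Greedy reweighting]
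\label{thm:greedy}
If $0<\lambda<\tau$, then some weight $w$ satisfies $q_e^w\ge\lambda$
for all $e\in E$.
\end{theorem}

\begin{proof}
Enumerate the edges, and let $w^{(0)}$ give the $i$th edge the weight
$2^{-i}$. Choose a sequence $e_1,e_2,\ldots$ in which every edge occurs
infinitely often. Obtain $w^{(n)}$ from $w^{(n-1)}$ by the following
rule:
\begin{quote}
If $q_{e_n}^w\ge\lambda$ for the current weight $w$, change nothing.
Otherwise increase the weight of $e_n$ alone, until $q_{e_n}^w$ first
reaches $\lambda$.
\end{quote}
The rule is well defined: with the other weights fixed, $q_e^w$ is
continuous in $w_e$ and tends to $2>\lambda$ as $w_e\to\infty$.

To see that the weights stay bounded, put
$p:=(\tau-\lambda)/3\in(0,1)$ and
\[
\Phi(w):=\sum_{x\in V}(d_x^w)^p-(\lambda+2p)\sum_{e\in E}w_e^p.
\]
Every weight met in the procedure differs from $w^{(0)}$ on only
finitely many edges, and hence has $\sum_e w_e^p<\infty$. For these
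weights Lemma~\ref{lem:level} gives
\begin{equation}
\label{eq:coercive}
p\sum_{e\in E}w_e^p\le\Phi(w)<\infty.
\end{equation}
For $e=xy$, only three terms of $\Phi$ depend on $w_e$. By the weighted
AM--GM inequality, $s^{1-p}\le(1-p)s+p\le s+p$ for $s\ge0$, and
therefore
\begin{align*}
\frac{\partial\Phi}{\partial w_e}
&=p\,w_e^{p-1}\left[
\Bigl(\frac{w_e}{d_x^w}\Bigr)^{1-p}
+\Bigl(\frac{w_e}{d_y^w}\Bigr)^{1-p}
-\lambda-2p\right]\\
&\le p\,w_e^{p-1}\,(q_e^w-\lambda).
\end{align*}
The rule raises $w_e$ only while $q_e^w<\lambda$, so $\Phi$ never
increases. By \eqref{eq:coercive},
\[
p\,\bigl(w_e^{(n)}\bigr)^p\le\Phi(w^{(n)})\le\Phi(w^{(0)})<\infty
\qquad(e\in E,\ n\ge0).
\]

Each sequence $(w_e^{(n)})_{n\ge0}$ is thus nondecreasing and bounded,
so it has a limit $w_e^*\in(0,\infty)$. Fix an edge $e$. By local
finiteness, $q_e^w$ is a continuous function of finitely many
coordinates of $w$, so $q_e^{w^{(n)}}\to q_e^{w^*}$. Since
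$q_e^{w^{(n)}}\ge\lambda$ for each of the infinitely many $n$ with
$e_n=e$, we conclude that $q_e^{w^*}\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives $\sup_w\inf_e q_e^w\le\tau$. If
$\tau=0$, equality holds because every $q_e^w$ is positive. If $\tau>0$,
equality follows from Theorem~\ref{thm:greedy} on letting
$\lambda\uparrow\tau$. Lemma~\ref{lem:edge} now yields
\[
\Kmax(G)=2\tau-2=\frac4{\mad(G)}-2.
\]
Since $c(H)-\beta(H)=|V(H)|-|E(H)|$, the last quotient in
\eqref{eq:main} is $2|V(H)|/|E(H)|-2$, whose infimum is $2\tau-2$ by
\eqref{eq:tau}. When $G$ is finite, this infimum ranges over a finite
set and is attained.
\end{proof}

\end{document}
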